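\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\brick}{brick}
\DeclareMathOperator{\rep}{rep}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
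\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}

\begin{document}

\title[Brick-Brauer--Thrall for (almost) brick-directed algebras]{The second brick-Brauer--Thrall conjecture for (almost) brick-directed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice of torsion classes of a finite dimensional algebra is left modular exactly when no brick lies on a cycle of bricks. We prove Demonet's lattice point conjecture, over any field, for all algebras in which only finitely many bricks lie on such cycles. Over an algebraically closed field $k$, these algebras therefore satisfy the stable second brick-Brauer--Thrall conjecture and Enomoto's semibrick conjecture. We then show that a left modular lattice of torsion classes is infinite if and only if some quotient of the algebra supported on two vertices has an infinite family of stable modules of one dimension vector. In that case the lattice has $2^{|k|}$ maximal chains of left modular elements, each with $|k|$ cover relations. This answers a question of Asai, Iyama, Mousavand and Paquette.
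\end{abstract}

\maketitle

\tableofcontents

\section{Summary and main results}\label{Sec: Summary}

\subsection{Summary}
Throughout, $A$ is a basic finite dimensional algebra over a field $k$, with $n$ simple modules. Terms not explained here are recalled in Section \ref{Sec: Preliminaries}.

The lattice $\tors A$ of torsion classes is infinite precisely when $A$ is brick-infinite \cite{DIJ,DI+}. Several open conjectures predict what a brick-infinite algebra must contain.
\begin{itemize}
\item \emph{Demonet's lattice point conjecture} \cite[Question 3.49]{De} predicts an element of $K_0(\proj A)$ outside the $g$-vector fan.
\item The \emph{second brick-Brauer--Thrall conjecture} \cite{Mo,STV} predicts, for $k$ algebraically closed, infinitely many bricks of one dimension. Its \emph{stable} version \cite{Pf} asks that they be stable for a common weight.
\item \emph{Enomoto's conjecture} \cite[Conjecture 5.12]{En} predicts an infinite semibrick.
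\end{itemize}
For a survey, see \cite{MP1}. Over an algebraically closed field, the first conjecture implies the third by a theorem of Asai \cite{As3}, and it implies the stable version of the second by a theorem of Mousavand and Paquette \cite{MP2}. The remaining difficulty is thus to show that an algebra whose fan contains every lattice point is brick-finite.

\medskip

Asai, Iyama, Mousavand and Paquette call $A$ \emph{brick-directed} if there is no cycle of nonzero non-invertible maps between bricks \cite{AI+1}. They prove that this happens if and only if $\tors A$ is left modular, if and only if $\tors A$ is extremal \cite[Corollary 1.6]{AI+2}. They also ask whether every infinite lattice of this kind has as many left modular chains as that of the Kronecker algebra \cite[Remark 5.8]{AI+2}. They point out that the question is tied to the conjectures above, and that the answer is positive for hereditary and for biserial algebras.

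The classical model is the theorem that an algebra with no cycle of indecomposable modules is representation-finite \cite[Section 2.4]{Ri}. The theory of such algebras is governed by the Tits form, of which the indecomposables are roots. This tool is not available for brick-directed algebras, whose quivers may have loops and which may be wild \cite{AI+1}.

\medskip

In this paper we prove the three conjectures for brick-directed algebras, and more generally whenever only finitely many bricks lie on cycles. We also locate the resulting families of bricks, and we answer the question above. We do not settle the conjectures for algebras with infinitely many bricks on cycles; see Remark \ref{Rem: final}.

\subsection{Outline}
Section \ref{Sec: Preliminaries} collects the results that we quote. In Section \ref{Sec: Rays} we place the rays of the $g$-vector fan along a linear ordering of the bricks, and we show that compatible pairs of rays can be moved along this ordering. Section \ref{Sec: Demonet} uses this to prove Demonet's conjecture in our setting. Section \ref{Sec: Left modular} treats families of bricks and maximal chains for brick-directed algebras.

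\subsection{Main results}
The \emph{brick quiver} of $A$ has the bricks as vertices, and an arrow $B\to C$ whenever $B\not\cong C$ and $\Hom_A(B,C)\neq0$. We call a brick \emph{cyclic} if it lies on an oriented cycle of this quiver. We call $A$ \emph{almost brick-directed} if it has only finitely many cyclic bricks. The algebra $A$ is \emph{$E$-finite} if every element of $K_0(\proj A)$ is the class of a two-term presilting complex, and Demonet's conjecture says that such algebras are brick-finite. Our first result holds over every field.

\begin{theorem}[Theorem \ref{Thm: Demonet}]\label{Thm: Intro Demonet}
An algebra is brick-finite if and only if it is $E$-finite and has only finitely many cyclic bricks. In other words, Demonet's conjecture holds for all almost brick-directed algebras.
\end{theorem}

Together with the main theorem of \cite{MP2}, this gives the other two conjectures.

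\begin{corollary}[Corollary \ref{Cor: bBT}]
Let $k$ be algebraically closed, and let $A$ be almost brick-directed and brick-infinite. Then there are an integral weight $\theta$ and a dimension vector $d$ such that $A$ has $|k|$ pairwise non-isomorphic $\theta$-stable modules of dimension vector $d$. They form a semibrick.
\end{corollary}

If there are no cyclic bricks at all, such a family can already be found on two vertices. For distinct vertices $i$ and $j$ of the quiver of $A$, put $A_{ij}:=A/\langle 1-e_i-e_j\rangle$.

\begin{theorem}[Theorems \ref{Thm: two vertices} and \ref{Thm: chains}]\label{Thm: Intro left modular}
Let $k$ be algebraically closed of cardinality $\aleph$, and assume that $\tors A$ is left modular. The following are equivalent:
\begin{enumerate}
\item $\tors A$ is infinite.
\item Some $A_{ij}$ is brick-infinite.
\item Some $A_{ij}$ has infinitely many modules of one dimension vector which are stable for a common weight.
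\item There exist $2^{\aleph}$ maximal chains of left modular elements in $\tors A$, each with exactly $\aleph$ cover relations.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (4) is the statement asked for in \cite[Remark 5.8]{AI+2}, with the size of a chain measured by its cover relations; see Remark \ref{Rem: size}. Condition (2) reduces the finiteness of a left modular lattice of torsion classes to rank two. In the absence of loops, it can be read off from the quiver.

\begin{corollary}[Corollary \ref{Cor: no loops}]
Let $k$ be algebraically closed, and let $A$ be a brick-directed algebra whose quiver has no loops. Then $A$ is brick-finite if and only if its quiver has no multiple arrows.
\end{corollary}

\section{Preliminaries and background}\label{Sec: Preliminaries}

Modules are finite dimensional, and modules and complexes are counted up to isomorphism. We write $\hom(M,N):=\dim_k\Hom_A(M,N)$.

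\subsection{Torsion classes and bricks}
A \emph{brick} is a module whose endomorphism ring is a division ring, and a \emph{semibrick} is a set of pairwise Hom-orthogonal bricks. If $M\to N$ is a nonzero map whose image has the least possible dimension, then this image is a brick.

We denote by $\mathsf T(M)$ and $\mathsf F(M)$ the smallest torsion class and the smallest torsion-free class containing $M$. Note that $\Hom_A(M,N)=0$ implies $\Hom_A(\mathsf T(M),\mathsf F(N))=0$.

The following facts are taken from \cite{BCZ,DI+}. A torsion class is determined by the bricks it contains. An inclusion $\cT'\subseteq\cT$ is a cover relation $\cT'\lessdot\cT$ if and only if $\cT\cap\cT'^{\perp}$ contains exactly one brick, which is called the \emph{label}. Every brick $B$ labels the cover relation $\mathsf T(B)\cap{}^\perp B\lessdot\mathsf T(B)$.

\subsection{Two-term presilting complexes}
Let $\cK$ be the full subcategory of $K^b(\proj A)$ given by the complexes concentrated in degrees $-1$ and $0$. It is closed under extensions. For $X,X'\in\cK$, and with $\nu$ the Nakayama functor, set
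\[
X^+:=H^0(X),\qquad X^-:=H^{-1}(\nu X),\qquad E(X,X'):=\dim_k\Hom(X,X'[1]).
\]
Let $[X]\in K_0(\proj A)$ be the class of $X$, and let $\langle X,M\rangle$ be the Euler pairing of $[X]$ with the class of a module $M$. Auslander--Reiten duality gives
\begin{equation}\label{Eq: pairing}
\langle X,M\rangle=\hom(X^+,M)-\hom(M,X^-),\qquad E(X,X')=\hom(X'^+,X^-).
\end{equation}

An object $U\in\cK$ is \emph{presilting} if $E(U,U)=0$. It is \emph{silting} if, moreover, it has $n$ non-isomorphic indecomposable summands. An element of $K_0(\proj A)$ is \emph{rigid} if it is the class of a presilting complex in $\cK$. A presilting complex $U$ yields two torsion pairs and a wide subcategory:
\[
(\cT_U,\oF_U):=(\Fac U^+,(U^+)^\perp),\qquad (\oT_U,\cF_U):=({}^\perp(U^-),\Sub U^-),
\]
\[
\cW_U:=\oT_U\cap\oF_U.
\]
Here $\cT_U\subseteq\oT_U$. By \eqref{Eq: pairing}, we have $\langle U,M\rangle<0$ for every nonzero submodule $M$ of $U^-$, and $\langle U,M\rangle>0$ for every nonzero quotient $M$ of $U^+$.

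We refer to an indecomposable presilting complex in $\cK$ as a \emph{ray}. Two rays are \emph{compatible} if their direct sum is presilting. A ray $R$ has $R^-=0$ if and only if it is a projective module, and $R^+=0$ if and only if it is a shifted projective module. The next theorem lists what we need from $\tau$-tilting theory.

\begin{theorem}\label{Thm: facts}
Let $U\in\cK$ be a basic presilting complex, and let $S=S_1\oplus\cdots\oplus S_n\in\cK$ be a basic silting complex.
\begin{enumerate}
\item \textup{\cite{AIR,DIJ}} The assignment $S\mapsto\cT_S=\oT_S$ is a bijection onto the functorially finite torsion classes, which include $\cT_U$ and $\oT_U$. The complex $U$ is a summand of $S$ if and only if $\cT_U\subseteq\cT_S\subseteq\oT_U$. The classes $[S_1],\dots,[S_n]$ form a basis of $K_0(\proj A)$, and a presilting complex is determined by its class.
\item \textup{\cite{AIR,As1,DIJ,DI+}} Each $\cW_{S/S_j}$ contains a unique brick $Z_j$. There are exactly $n$ cover relations in $\tors A$ which involve $\cT_S$. Their labels are $Z_1,\dots,Z_n$, and their other ends are functorially finite. If $\cT_S\subsetneq\cT$, then $\cT_S\lessdot\cT'\subseteq\cT$ for some torsion class $\cT'$.
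\item \textup{\cite[Section 4]{DIJ}} If $R$ is a ray with $R^+\neq0$, then $\cT_R=\mathsf T(\beta(R))$ for a unique brick $\beta(R)$, which is a quotient of $R^+$. The map $\beta$ is a bijection onto the bricks $B$ for which $\mathsf T(B)$ is functorially finite. Dually, if $R^-\neq0$, then $\cF_R=\mathsf F(\delta(R))$ for a unique brick $\delta(R)\subseteq R^-$, and $\delta$ is injective.
\item \textup{\cite{Ja,DI+}, \cite[Section 4.1]{As2}} Let $r$ be the number of indecomposable summands of $U$. There is an algebra $A_U$ with $n-r$ simple modules such that $\cW_U\simeq\modu A_U$ and $[\cT_U,\oT_U]\cong\tors A_U$. There is also a surjective homomorphism $\pi\colon K_0(\proj A)\to K_0(\proj A_U)$ with $\pi[U]=0$, such that $\pi[V]$ is rigid whenever $U\oplus V$ is presilting.
\end{enumerate}
\end{theorem}

The next two lemmas belong to the circle of ideas around general presentations \cite{DF}. We include proofs that work over any field.

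\begin{lemma}\label{Lem: semicontinuity}
Let $R,X,Z\in\cK$, where $R$ is presilting and $[R]=[X]$. Then $E(R,Z)\leq E(X,Z)$ and $E(Z,R)\leq E(Z,X)$.
\end{lemma}

\begin{proof}
Let $N$ be the largest quotient of $Z^+$ which lies in $\cF_R$. Since $\Hom_A(R^+,N)=0$, formula \eqref{Eq: pairing} gives
\[
E(R,Z)=\hom(N,R^-)=-\langle R,N\rangle=-\langle X,N\rangle\leq\hom(N,X^-)\leq E(X,Z).
\]
The second inequality is dual, using the largest submodule of $Z^-$ which lies in $\cT_R$.
\end{proof}

\begin{lemma}\label{Lem: reduction}
If $A$ is $E$-finite and $R$ is a ray, then $A_R$ is $E$-finite.
\end{lemma}

\begin{proof}
Every element of $K_0(\proj A_R)$ has the form $\pi[X]$ with $X\in\cK$. Choose triangles
\[
R^a\to X'\to X\to R^a[1]\qquad\text{and}\qquad X'\to X''\to R^b\to X'[1],
\]
whose last maps are a left $\add R[1]$-approximation and a right $\add R$-approximation, respectively. The long exact sequences show first that $E(X',R)=0$, and then that $E(X'',R)=0=E(R,X'')$. Let $V$ be presilting with $[V]=[X'']$. By Lemma \ref{Lem: semicontinuity}, the complex $R\oplus V$ is presilting. Hence $\pi[X]=\pi[V]$ is rigid.
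\end{proof}

\subsection{Stable modules}\label{Subsec: stable}
In this subsection $k$ is algebraically closed, so $A$ is given by a quiver with relations. A \emph{weight} $\theta=(\theta_i)\in\mathbb R^n$ is viewed as a linear form on dimension vectors. A module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\leq0$ for all submodules $N$. It is \emph{$\theta$-stable} if, in addition, $M\neq0$ and the inequality is strict for $0\neq N\subsetneq M$. The $\theta$-stable modules are the simple objects of the wide subcategory of $\theta$-semistable modules, so they form a semibrick.

Let $\theta$ be integral with $\theta(d)=0$. We use the following results of King \cite{Ki}. A point of the representation variety $\rep(A,d)$ is $\theta$-semistable if and only if some semi-invariant of weight $m\theta$, with $m\geq1$, does not vanish on it. These semi-invariants define a projective variety $\cM_\theta(d)$, whose points classify the $\theta$-semistable modules up to their stable composition factors.

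Let $\cE=\bigoplus_i\cE_i$ be a family of modules of dimension vector $d$ over a variety $Y$, where $\cE_i$ is the vector bundle at the vertex $i$. A semi-invariant of weight $m\theta$ gives a section of the $m$-th power of
\[
L_\theta(\cE):=\bigotimes_i(\det\cE_i)^{\otimes(-\theta_i)}.
\]
If all fibres are $\theta$-semistable, then a positive power of $L_\theta(\cE)$ is the pullback of an ample line bundle along the induced morphism $Y\to\cM_\theta(d)$.

\begin{theorem}[{\cite[Theorem A]{MP2}}]\label{Thm: MP}
If $k$ is algebraically closed and $A$ is not $E$-finite, then for some integral weight $\theta$ and some $d$ there are infinitely many $\theta$-stable modules of dimension vector $d$.
\end{theorem}

\section{Rays and the ordering of bricks}\label{Sec: Rays}

Theorem \ref{Thm: Intro Demonet} is proved by induction on $n$. In this section we study the situation that arises in the induction step. The field is arbitrary, and $E$-finiteness is not yet assumed.

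\begin{setting}\label{Setting}
The algebra $A$ is almost brick-directed and brick-infinite, and $\cW_R$ contains only finitely many bricks for every ray $R$.
\end{setting}

\subsection{The interval of a ray}
The strongly connected components of the brick quiver form a poset, and we fix a linear extension of it. This gives a total preorder $\leq$ on $\brick A$ such that
\[
\Hom_A(B,C)\neq0\quad\Longrightarrow\quad C\leq B.
\]
Its equivalence classes are finite, and a non-cyclic brick is equivalent only to itself. We write $C<B$ if $B\leq C$ fails. For a downset $J$, put $\cT_J:={}^\perp(\brick A\setminus J)$. The bricks in $J$ belong to $\cT_J$, and all other bricks belong to $\cT_J^\perp$.

We adjoin two symbols $\pm\infty$ to the ordering. We set $\beta(R):=-\infty$ if $R^+=0$, and $\delta(R):=+\infty$ if $R^-=0$. Since $R^+\in\mathsf T(\beta(R))$ and $R^-\in\mathsf F(\delta(R))$, the following hold for all rays $R,R'$ and all bricks $C$:
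\begin{equation}\label{Eq: support}
\begin{aligned}
\Hom_A(R^+,C)\neq0\ &\Longrightarrow\ C\leq\beta(R),\\
\Hom_A(C,R^-)\neq0\ &\Longrightarrow\ \delta(R)\leq C,\\
E(R,R')\neq0\ &\Longrightarrow\ \delta(R)\leq\beta(R').
\end{aligned}
\end{equation}
The first lemma shows that $\beta(R)$ and $\delta(R)$ are, with finitely many exceptions, the lower and upper ends of a finite interval.

\begin{lemma}\label{Lem: interval}
In Setting \ref{Setting}, let $R$ be a ray.
\begin{enumerate}
\item The interval $[\cT_R,\oT_R]$ is finite and consists of functorially finite torsion classes. Only finitely many rays are compatible with $R$.
\item Only finitely many bricks $C$ satisfy $\beta(R)\leq C<\delta(R)$.
\item If $\beta(R)$ is not a cyclic brick, then $\beta(R)<\delta(R)$. In this case, a brick $C$ belongs to $\cW_R$ if and only if $\langle R,C\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
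(1) The interval is isomorphic to $\tors A_R$, which is finite. By Theorem \ref{Thm: facts}(2), each of its elements is reached from $\cT_R$ by a chain of cover relations between functorially finite classes. By Theorem \ref{Thm: facts}(1), only finitely many basic silting complexes contain $R$, and each ray compatible with $R$ is a summand of one of them.

(2) For such a brick $C$, the downset $J=\{C'\mid C'\leq C\}$ satisfies $\cT_R\subseteq\cT_J\subseteq\oT_R$. Inequivalent bricks give different torsion classes, so the assertion follows from (1).

(3) We may assume that $B:=\beta(R)$ and $\delta(R)$ are bricks. Let $J=\{C\mid C\leq B\}$ and $\cT:=\cT_J\cap\oT_R$. This class contains $\mathsf T(B)=\cT_R$. By (1), we have $\cT=\cT_S$ for a basic silting complex $S$ with $S_1=R$. The labels $Z_2,\dots,Z_n$ from Theorem \ref{Thm: facts}(2) belong to $\cW_R$.

As $B$ is not cyclic, $J\setminus\{B\}$ is a downset. Put $\cT':=\cT\cap\cT_{J\setminus\{B\}}$. The only brick in $\cT\cap\cT'^\perp$ is $B$, so $B$ labels a cover relation $\cT'\lessdot\cT$. Since $B\notin\cW_R$, we must have $B=Z_1$.

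Suppose that $\cT\neq\cT_J$. Then there is a cover relation $\cT\lessdot\cT''\subseteq\cT_J$, and its label $Z$ lies in $\cT_J\cap\cT^\perp$. In particular $Z\neq Z_1$, so $Z\in\cW_R\subseteq\oT_R$. This puts $Z$ in $\cT$, which is absurd. Hence $\cT_J\subseteq\oT_R={}^\perp\delta(R)$, and therefore $\delta(R)\notin J$.

Finally, when $\beta(R)<\delta(R)$, it follows from \eqref{Eq: support} that at most one of $\hom(R^+,C)$ and $\hom(C,R^-)$ is nonzero. Now \eqref{Eq: pairing} gives the last assertion.
\end{proof}

We call a brick $B$ \emph{early} if only finitely many bricks $C$ satisfy $C\leq B$. The early bricks form a downset.

\begin{lemma}\label{Lem: early}
In Setting \ref{Setting}, the following hold:
\begin{enumerate}
\item If $\beta(R)$ is an early brick or $-\infty$, then $\delta(R)$ is an early brick.
\item Every early brick equals $\beta(R)$ for a unique ray $R$.
\item There are infinitely many early bricks.
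\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{Lem: interval}(2), only finitely many bricks are smaller than $\delta(R)$. As $A$ is brick-infinite, $\delta(R)\neq+\infty$. Thus $\delta(R)$ is a brick, and it is early because its equivalence class is finite.

(2) If $B$ is early, then $\mathsf T(B)$ contains only finitely many bricks. Starting from $0$, Theorem \ref{Thm: facts}(2) produces an increasing chain of cover relations between functorially finite classes inside $\mathsf T(B)$. The labels are distinct bricks of $\mathsf T(B)$, so the chain stops, and it can only stop at $\mathsf T(B)$. Now apply Theorem \ref{Thm: facts}(3).

(3) Let $R_0$ be a shifted indecomposable projective module. By (1) and (2), the rule $\beta(R_{i+1})=\delta(R_i)$ defines an infinite sequence of rays with all $\delta(R_i)$ early. The ray $R_0$ does not recur, and $\delta$ is injective. Hence the bricks $\delta(R_i)$ are pairwise distinct.
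\end{proof}

\subsection{Moving a compatible pair}
The rule $\beta(P')=\delta(P)$ is a form of the $\kappa$-map, or rowmotion, studied in \cite{BTZ,TW}. For preinjective modules over a hereditary algebra, it is the Auslander--Reiten translation. In general it need not preserve compatibility. The following one-sided substitute is the key step of our proof.

\begin{proposition}\label{Prop: moving}
In Setting \ref{Setting}, let $P$ and $Q$ be compatible rays such that $\delta(P)<\delta(Q)<+\infty$. If $P'$ is a ray with $\beta(P')=\delta(P)$, then $P'$ is compatible with a ray $Q'$ such that $\beta(Q')\geq\delta(Q)$.
\end{proposition}

\begin{proof}
Put $B:=\delta(P)$ and $C:=\delta(Q)$. Let $S$ be the basic silting complex with $\cT_S=\cT_{P'}=\mathsf T(B)$, numbered so that $S_1=P'$. For $j\geq2$, the label $Z_j$ lies in $\cW_{P'}\subseteq\cT_S^\perp$. The brick $B$ labels a cover relation involving $\cT_S$ and does not lie in $\cW_{P'}$, so $Z_1=B$.

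We have $\langle S_i,Z_j\rangle=0$ for $i\neq j$. As the $[S_i]$ form a basis, it follows that $\langle S_j,Z_j\rangle\neq0$. Moreover, $\langle S_i,M\rangle\leq0$ for all $i$ and all $M\in\cT_S^\perp$. Therefore
\[
\langle S_1,Z_1\rangle>0\qquad\text{and}\qquad\langle S_j,Z_j\rangle<0\quad\text{for }j\geq2.
\]
Write $[Q]=\sum_ja_j[S_j]$, so that $\langle Q,Z_j\rangle=a_j\langle S_j,Z_j\rangle$. By compatibility, $\Hom_A(Q^+,P^-)=0$. Since $B\subseteq P^-$, we obtain $\langle Q,B\rangle\leq0$, that is, $a_1\leq0$.

From $B<C$ we get $C\in B^\perp=\cT_S^\perp$, and so $\langle S_j,C\rangle\leq0$ for all $j$. On the other hand, $\langle Q,C\rangle<0$ because $C\subseteq Q^-$. Hence $a_j>0$ for some $j$, and necessarily $j\geq2$. For this index we have $\langle Q,Z_j\rangle<0$. Thus $\Hom_A(Z_j,Q^-)\neq0$, and \eqref{Eq: support} gives $Z_j\geq\delta(Q)$.

Let $S'$ be the basic silting complex with $\cT_{S'}=\oT_{P'}$. It has $P'$ as a summand, and $Z_j\in\cW_{P'}\subseteq\Fac S'^+$. So some indecomposable summand $Q'$ of $S'$ satisfies $\Hom_A(Q'^+,Z_j)\neq0$. Then $\beta(Q')\geq Z_j\geq\delta(Q)$.
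\end{proof}

\section{Demonet's conjecture for almost brick-directed algebras}\label{Sec: Demonet}

We separate the rays that end among the early bricks from those that end beyond them. We show that, after finitely many rays are discarded, rays of the two kinds are never compatible. We then show that $E$-finiteness forces a compatible pair.

\subsection{Low rays and high rays}
Assume Setting \ref{Setting}. Call a ray $R$ \emph{exceptional} if it is projective, or shifted projective, or if $\beta(R)$ is cyclic. There are finitely many exceptional rays. By Lemma \ref{Lem: interval}(1), only finitely many rays are compatible with one of them.

We can therefore fix an early brick $B_*$ with two properties. First, $C\leq B_*$ for every early cyclic brick $C$. Second, if $R$ is compatible with an exceptional ray and $\delta(R)$ is early, then $\delta(R)\leq B_*$. We say that a ray $R$ is
\begin{itemize}
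\item \emph{low} if $\delta(R)$ is an early brick and $\delta(R)>B_*$;
\item \emph{high} if $\delta(R)$ is a brick which is not early, or $\delta(R)=+\infty$.
\end{itemize}
Lemmas \ref{Lem: interval} and \ref{Lem: early} have the following consequences.
\begin{enumerate}
\item[(a)] A ray $R$ which is compatible with a low ray is not exceptional, and so $-\infty<\beta(R)<\delta(R)<+\infty$. This applies in particular to the low rays themselves.
\item[(b)] If $R$ is low, then $\beta(R)$ is early. If $R$ is high, then $\beta(R)$ is a brick which is not early.
\item[(c)] Every early brick $B>B_*$ equals $\beta(R)$ for a low ray $R$. In particular, low rays exist. High rays exist too, since projective rays are high.
\end{enumerate}

\begin{proposition}\label{Prop: no pair}
In Setting \ref{Setting}, no low ray is compatible with a high ray.
\end{proposition}

\begin{proof}
Suppose that a low ray $P_0$ is compatible with a high ray $Q_0$. We construct compatible pairs $(P_i,Q_i)$, with $P_i$ low and $Q_i$ high, for all $i\in\mathbb N$.

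Given $(P_i,Q_i)$, property (a) shows that $\delta(P_i)<\delta(Q_i)<+\infty$. By (c), there is a low ray $P_{i+1}$ with $\beta(P_{i+1})=\delta(P_i)$. By Proposition \ref{Prop: moving}, it is compatible with a ray $Q_{i+1}$ such that $\beta(Q_{i+1})\geq\delta(Q_i)$. By (a), we have $\delta(Q_{i+1})>\beta(Q_{i+1})$, so $Q_{i+1}$ is high. The bricks $B_i:=\beta(Q_i)$ are not early, and
\[
B_0<B_1<B_2<\cdots.
\]

\medskip

We claim that for all $j\leq i$ there is a brick $C$ such that
\begin{equation}\label{Eq: witness}
B_j\leq C\leq B_i,\qquad\dim_kC\leq\dim_kB_j,\qquad C\in\cW_{P_i}\cup\cW_{Q_i}.
\end{equation}
Since $B_j\leq B_i<\delta(Q_i)$, we have $\Hom_A(B_j,Q_i^-)=0$. If also $\Hom_A(Q_i^+,B_j)=0$, then $B_j\in\cW_{Q_i}$, and we take $C=B_j$.

Otherwise, let $C$ be the image of a nonzero map $Q_i^+\to B_j$, chosen of least dimension. It is a brick. As $C$ is a submodule of $B_j$, we have $C\geq B_j>\beta(P_i)$, and thus $\Hom_A(P_i^+,C)=0$. As $C$ is a quotient of $Q_i^+$, we have $C\leq B_i$, and compatibility gives $\Hom_A(C,P_i^-)=0$. Hence $C\in\cW_{P_i}$, and the claim is proved.

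\medskip

For an infinite set $I\subseteq\mathbb N$, let $\Lambda_P(I)$ be the subspace of $K_0(\modu A)\otimes\mathbb Q$ on which $\langle P_i,-\rangle$ vanishes for all $i\in I$. Define $\Lambda_Q(I)$ in the same way. Choose $I$ so that $\dim\Lambda_P(I)+\dim\Lambda_Q(I)$ is maximal. Both spaces can only grow when $I$ shrinks. Consequently, a vector annihilated by $P_i$ for infinitely many $i\in I$ lies in $\Lambda_P(I)$, and likewise for $Q$.

Fix $m\in I$, and let $\mathcal S$ be the finite set of bricks in $\cW_{P_m}\cup\cW_{Q_m}$. As the $B_i$ increase strictly, we can fix $j$ so large that no $C\in\mathcal S$ satisfies $B_j\leq C\leq B_i$ for any $i$. For each $i\in I$ with $i\geq j$, choose a brick $C_i$ as in \eqref{Eq: witness}. Then $C_i\notin\mathcal S$.

The $C_i$ have bounded dimension. Hence infinitely many of them have the same class $c$ in $K_0(\modu A)$, and either all of these lie in the respective $\cW_{P_i}$, or all lie in the respective $\cW_{Q_i}$. It follows that $c\in\Lambda_P(I)\cup\Lambda_Q(I)$. For such an index $i$, we get $\langle P_m,C_i\rangle=0$ or $\langle Q_m,C_i\rangle=0$. By (a) and Lemma \ref{Lem: interval}(3), this means that $C_i\in\mathcal S$, a contradiction.
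\end{proof}

\subsection{A compatible pair from lattice points}
The next argument repeatedly replaces one of two presilting complexes by the presilting complex whose class is their sum. It is in the spirit of the subdivision of rank two fans in \cite{AH+}.

\begin{proposition}\label{Prop: pair}
In Setting \ref{Setting}, assume that $A$ is $E$-finite. Then some low ray is compatible with some high ray.
\end{proposition}

\begin{proof}
Consider pairs $(U,V)$ of nonzero presilting complexes such that all indecomposable summands of $U$ are low and all those of $V$ are high. Such pairs exist by (c). By (b) and \eqref{Eq: support}, they satisfy $E(V,U)=0$. Choose a pair for which $E(U,V)$ is minimal. If $E(U,V)=0$, we are done.

Otherwise, take a triangle $V\to X\to U\xrightarrow{h}V[1]$ with $h\neq0$. We have exact sequences
\begin{gather*}
\Hom(V,V)\to\Hom(U,V[1])\to\Hom(X,V[1])\to0,\\
\Hom(U,U)\to\Hom(U,V[1])\to\Hom(U,X[1])\to0,
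\end{gather*}
and in both of them $h$ lies in the image of the first map. Since $A$ is $E$-finite, there is a presilting complex $R$ with $[R]=[X]=[U]+[V]$. By Lemma \ref{Lem: semicontinuity},
\begin{equation}\label{Eq: descent}
E(R,V)<E(U,V)\qquad\text{and}\qquad E(U,R)<E(U,V).
\end{equation}

For a brick $C$, formulas \eqref{Eq: pairing} and \eqref{Eq: support} give the following signs:
\begin{itemize}
\item $\langle V,C\rangle\geq0$ if $C$ is early;
\item $\langle U,C\rangle\geq0$ if $C\leq B_*$;
\item $\langle U,C\rangle\leq0$ if $C$ is not early.
\end{itemize}
If $R=0$, then $[U]=-[V]$ is non-positive on all bricks, and in particular on the simple modules. Then $U$ is a shifted projective module by Theorem \ref{Thm: facts}(1), contrary to (a). So $R\neq0$.

Suppose that an indecomposable summand $R_1$ of $R$ is neither low nor high. Then $C:=\delta(R_1)$ is a brick with $C\leq B_*$, so $\langle R,C\rangle=\langle U,C\rangle+\langle V,C\rangle\geq0$. This is impossible, because $C\subseteq R^-$. Hence every indecomposable summand of $R$ is low or high.

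By \eqref{Eq: descent} and the minimality of $E(U,V)$, these summands are neither all low nor all high. So $R$ has a low summand and a high summand, and they are compatible.
\end{proof}

The two propositions combine to give our first main result.

\begin{theorem}\label{Thm: Demonet}
Over any field, $A$ is brick-finite if and only if it is almost brick-directed and $E$-finite.
\end{theorem}

\begin{proof}
A brick-finite algebra is $E$-finite by \cite{DIJ}, and it is clearly almost brick-directed. We prove the converse by induction on $n$, the case $n=0$ being trivial.

Let $R$ be a ray. Since $\modu A_R$ is equivalent to a full subcategory of $\modu A$, the algebra $A_R$ is almost brick-directed. It is $E$-finite by Lemma \ref{Lem: reduction}, and hence brick-finite by induction. If $A$ were brick-infinite, we would be in Setting \ref{Setting}, and Propositions \ref{Prop: no pair} and \ref{Prop: pair} would contradict each other.
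\end{proof}

\begin{corollary}\label{Cor: bBT}
Let $k$ be algebraically closed, and let $A$ be almost brick-directed and brick-infinite. Then, for some integral weight $\theta$ and some $d$, the $\theta$-stable modules of dimension vector $d$ form a semibrick of cardinality $|k|$.
\end{corollary}

\begin{proof}
By Theorems \ref{Thm: Demonet} and \ref{Thm: MP}, there are $\theta$ and $d$ for which this semibrick is infinite. It is in bijection with a constructible subset of $\cM_\theta(d)$, so its cardinality is $|k|$.
\end{proof}

\section{Brick-directed algebras, families of bricks, and maximal chains}\label{Sec: Left modular}

In this section $k$ is algebraically closed and $A$ is brick-directed; equivalently, $\tors A$ is left modular. The bricks are then partially ordered, with $C\preceq B$ if there is a path from $B$ to $C$ in the brick quiver.

\subsection{Families are found on two vertices}
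We spread a family of stable modules over a projective curve, by means of Langton's elementary modifications \cite{La}. The degree of $L_\eta$ on this curve is linear in the weight $\eta$, and we show that it vanishes on every facet of the cone of semistability.

\begin{proposition}\label{Prop: two vertices}
Consider the dimension vectors $d$ for which there are infinitely many $\theta$-stable modules of dimension vector $d$, for some integral weight $\theta$. If $d$ has the least total dimension among them, then $d$ is supported on exactly two vertices.
\end{proposition}

\begin{proof}
After passing to a quotient of $A$, we may assume that $d$ is sincere. If $n=1$, then $\theta=0$ and the only stable module is simple. So $n\geq2$.

The $\theta$-stable locus of $\rep(A,d)$ contains an irreducible curve whose image in $\cM_\theta(d)$ is not a point. Let $K$ be its function field, let $Y$ be the smooth projective model of $K$, and let $M$ be the $A\otimes_kK$-module at the generic point. By a \emph{model} of $M$ we mean a coherent $A\otimes_k\mathcal O_Y$-subsheaf $\cE$ of the constant sheaf $M$ which spans $M$ over $K$. Models exist: apply $A$ to any coherent subsheaf that spans $M$.

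Each model is a family of modules over $Y$ which agrees with the given one on a dense open set. Its general fibre is thus $\theta$-stable. So a positive power of $L_\theta(\cE)$ has a nonzero section, and $\deg L_\theta(\cE)\geq0$. Choose a model $\cE$ for which this degree is minimal. If $N$ is a submodule of a fibre $\cE_y$, then the kernel $\cE'$ of $\cE\to\cE_y/N$ is again a model, and
\[
\deg L_\theta(\cE')=\deg L_\theta(\cE)-\theta(N).
\]
By minimality, $\theta(N)\leq0$. Hence all fibres of $\cE$ are $\theta$-semistable.

On the space $H:=\{\eta\in\mathbb R^n\mid\eta(d)=0\}$, define the linear form
\[
\ell(\eta):=-\sum_i\eta_i\deg\cE_i.
\]
The morphism $Y\to\cM_\theta(d)$ is not constant, so $\ell(\theta)>0$.

Let $D$ be the finite set of dimension vectors of submodules of fibres of $\cE$ that are not proportional to $d$. Put
\[
\Theta:=\{\eta\in H\mid\eta(c)\leq0\text{ for all }c\in D\}.
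\]
This is the set of weights for which all fibres are semistable. It is a rational polyhedral cone. It contains no line: if $\pm\eta\in\Theta$, then $\eta$ vanishes on all submodules of a sincere module, and so $\eta=0$.

\medskip

\emph{Claim. If $\eta\in\Theta$ and $\eta(c)=0$ for some $c\in D$, then no fibre of $\cE$ is $\eta$-stable.}

Let $\cE_y$ have a submodule of dimension vector $c$. Since $c$ is not proportional to $d$, the $\eta$-stable composition factors of $\cE_y$ are not all isomorphic. Let $S$ be a factor which is maximal for $\preceq$, and let $S'\not\cong S$ be another factor. The middle term of a non-split sequence $0\to S'\to Z\to S\to0$ would be a brick, which would give $S\prec S'$. Therefore $\Ext^1_A(S,S')=0$.

We can thus reorder a composition series of $\cE_y$ so that all copies of $S$ come first. This gives a submodule $0\neq N\subsetneq\cE_y$ with $\eta(N)=0$ and $\Ext^1_A(N,\cE_y/N)=0$. By \cite[Theorem 1.3(iii)]{CBS}, the modules $X$ which have a submodule $N'$ of a given dimension vector with $\Ext^1_A(N',X/N')=0$ form an open set. So the general fibre of $\cE$ has a submodule with the same dimension vector as $N$. Having such a submodule is a closed condition, so every fibre has one. This proves the claim.

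\medskip

Since the general fibre is $\theta$-stable, the claim shows that $\theta(c)<0$ for all $c\in D$. Hence $\Theta$ has nonempty interior in $H$.

Now let $\eta$ be an integral point on a facet of $\Theta$. By the claim, the $\eta$-stable composition factors of all fibres have total dimension less than that of $d$. By the choice of $d$, there are only finitely many such stable modules. So the morphism $Y\to\cM_\eta(d)$ has finite image and is constant, which gives $\ell(\eta)=0$.

Each facet is spanned by its integral points. Hence each facet spans the hyperplane $\ker\ell$ of $H$, and $\Theta$ has at most one facet. But a polyhedral cone with nonempty interior in $H$ which contains no line has at least $\dim H=n-1$ facets. We conclude that $n=2$.
\end{proof}

Together with the previous section, this proves the first part of Theorem \ref{Thm: Intro left modular}.

\begin{theorem}\label{Thm: two vertices}
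For a brick-directed algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is brick-infinite.
\item Some $A_{ij}$ is brick-infinite.
\item Some $A_{ij}$ has infinitely many modules of one dimension vector which are stable for a common weight.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. The implication (1)$\Rightarrow$(3) follows from Corollary \ref{Cor: bBT} and Proposition \ref{Prop: two vertices}.
\end{proof}

\begin{corollary}\label{Cor: no loops}
A brick-directed algebra whose quiver has no loops is brick-finite if and only if its quiver has no multiple arrows.
\end{corollary}

\begin{proof}
Arrows in both directions between two vertices would give a cycle of bricks of length at most two. Hence each $A_{ij}$ is the path algebra of a quiver with two vertices and $r\geq0$ parallel arrows. It is brick-infinite exactly when $r\geq2$.
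\end{proof}

\begin{remark}
Theorem \ref{Thm: two vertices} does not extend to almost brick-directed algebras. For a path algebra of type $\widetilde D_4$, the cyclic bricks are the finitely many bricks in the non-homogeneous tubes. This algebra is brick-infinite, although every $A_{ij}$ is representation-finite.
\end{remark}

\subsection{Maximal chains of left modular elements}
By \cite[Theorem 1.4]{AI+2}, left modular chains come from linear extensions of $\preceq$. It is not enough to have a large semibrick, because its members may be joined by paths through other bricks. We get around this by using automorphisms of the field.

\begin{lemma}\label{Lem: extensions}
If $A$ is brick-directed and brick-infinite, then $(\brick A,\preceq)$ has $2^{|k|}$ linear extensions.
\end{lemma}

\begin{proof}
There are at most $|k|$ bricks, which gives the upper bound. Take $\theta$ and $d$ as in Corollary \ref{Cor: bBT}. Using coordinates on $\cM_\theta(d)$, we find semi-invariants $f_1,f_2$ of the same weight such that $f:=f_1/f_2$ takes infinitely many values on
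\[
Z:=\{M\in\rep(A,d)\mid M\text{ is a brick and }f_2(M)\neq0\}.
\]
The function $f$ is constant on isomorphism classes. The set $f(Z)$ is constructible, hence cofinite in $k$.

Let $k_0\subseteq k$ be a finitely generated subfield over which $f_1$, $f_2$ and the relations of $A$ are defined, and let $k_1$ be its algebraic closure in $k$. The group $\Aut(k/k_0)$ acts on representations through their matrix entries. This action preserves the dimensions of Hom-spaces, so it preserves $\preceq$. Moreover, $f(gM)=g(f(M))$. For $t\in f(Z)$, the fibre $f^{-1}(t)$ has a point with entries in the algebraic closure of $k_0(t)$.

Suppose that $k$ is countable. The group $\Aut(k_1/k_0)$ is infinite and profinite, so it has at least $2^{\aleph_0}$ elements. Extend each element $\sigma$ to an automorphism $g_\sigma$ of $k$, and fix a linear extension $\mathcal L$ of $\preceq$. We show that the linear extensions $g_\sigma\mathcal L$ are pairwise distinct.

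Assume that $g:=g_\sigma^{-1}g_{\sigma'}$ preserves $\mathcal L$. A brick with entries in $k_1$ has a finite orbit under $g$, and an automorphism of a linear order fixes every point with finite orbit. Hence $g$ fixes every element of $k_1\cap f(Z)$. This set is cofinite in $k_1$, so $g$ is the identity on $k_1$ and $\sigma=\sigma'$.

Suppose now that $k$ is uncountable. Choose $|k|$ elements $t_\alpha\in f(Z)$ that are algebraically independent over $k_1$, and let $K_\alpha\subseteq k$ be the algebraic closure of $k_1(t_\alpha)$. Fix one index $o$, a point $M_o\in f^{-1}(t_o)$ with entries in $K_o$, and $k_1$-isomorphisms $\varphi_\alpha\colon K_o\to K_\alpha$ with $\varphi_\alpha(t_o)=t_\alpha$ and $\varphi_o=\mathrm{id}$. The bricks $M_\alpha:=\varphi_\alpha(M_o)$ are pairwise non-isomorphic, since $f(M_\alpha)=t_\alpha$.

For $\alpha\neq\alpha'$, the fields $K_\alpha$ and $K_{\alpha'}$ are linearly disjoint over $k_1$. So some automorphism of $k$ restricts to $\varphi_{\alpha'}\varphi_\alpha^{-1}$ on $K_\alpha$ and to its inverse on $K_{\alpha'}$. It exchanges $M_\alpha$ and $M_{\alpha'}$, which are therefore incomparable. Thus the $M_\alpha$ form an antichain of cardinality $|k|$. Each of the $2^{|k|}$ linear orders on this antichain is induced by a linear extension of $\preceq$.
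\end{proof}

We can now complete the proof of Theorem \ref{Thm: Intro left modular}.

\begin{theorem}\label{Thm: chains}
Let $k$ be algebraically closed of cardinality $\aleph$, and let $A$ be brick-directed. Then $A$ is brick-infinite if and only if there exist $2^\aleph$ maximal chains of left modular elements in $\tors A$, each with exactly $\aleph$ cover relations.
\end{theorem}

\begin{proof}
If such chains exist, then $\tors A$ is infinite, and so $A$ is brick-infinite. Conversely, let $A$ be brick-infinite. By Corollary \ref{Cor: bBT}, it has exactly $\aleph$ bricks.

Let $\leq$ be a linear extension of $\preceq$. For a downset $J$ of $\leq$, every brick lies in $\cT_J$ or in $\cT_J^\perp$. Hence $\cT_J$ is left modular by \cite[Theorem 1.1]{AI+1}. If a torsion class is comparable with every $\cT_J$, then its bricks form a downset, so it is one of the $\cT_J$. The $\cT_J$ therefore form a maximal chain.

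The cover relations of this chain correspond to the inclusions $\{C\mid C<B\}\subset\{C\mid C\leq B\}$, so there is one for each brick $B$. The chain determines $\leq$, and Lemma \ref{Lem: extensions} finishes the proof.
\end{proof}

We close with two remarks on the scope of these results.

\begin{remark}\label{Rem: size}
The question in \cite[Remark 5.8]{AI+2} speaks of chains of size $\aleph$. We have read this as the number of cover relations, which is the analogue of the length of a finite chain. The number of elements depends on the chain even for the Kronecker algebra: over a countable field, a dense ordering of $\mathbb P^1(k)$ gives a maximal left modular chain with $2^{\aleph_0}$ elements. We do not claim that the chains in Theorem \ref{Thm: chains} have exactly $\aleph$ elements.
\end{remark}

\begin{remark}\label{Rem: final}
By Theorem \ref{Thm: Demonet} and Corollary \ref{Cor: bBT}, any counterexample to Demonet's conjecture or to the second brick-Brauer--Thrall conjecture has infinitely many cyclic bricks. Our argument does not cover such algebras. It needs the inequality $\beta(R)<\delta(R)$ for almost all rays, in order to keep the pairs in Proposition \ref{Prop: no pair} moving in one direction. This suggests the following intermediate problem.

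\textbf{Question:} Let $A$ be $E$-finite, and assume that every strongly connected component of its brick quiver is finite. Is $A$ brick-finite?
\end{remark}

\end{document}
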